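\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{Main}{Theorem 5.1}

\theoremstyle{definition}
\newtheorem{defin}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\numberwithin{equation}{section}

\newcommand{\ed}{\operatorname{e-dim}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\ep}{\varepsilon}
\newcommand{\wt}{\widetilde}
\newcommand{\ol}{\overline}
\newcommand{\U}{\mathcal U}
\newcommand{\V}{\mathcal V}
\newcommand{\W}{\mathcal W}

\begin{document}

\title[Selections of filtered mappings via open graphs]
{Selections of filtered multivalued mappings via open graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Continuous selection; filtration; extension dimension}
\subjclass[2020]{Primary: 54C65; Secondary: 54C60, 55M10}

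\begin{abstract}
We give a short proof of the extension-dimensional selection theorem of
Brodsky, Chigogidze and Karasev by reducing it to mappings with open
graphs. Completeness is needed only for the last term of the filtration.
\end{abstract}

\maketitle

\section{Introduction and Preliminary Definitions}\label{S:intro}

Michael's finite-dimensional selection theorem~\cite{Mi56} provides
continuous selections for multivalued mappings whose values are connected
enough, both locally and globally. Shchepin and Brodsky~\cite{SB} showed
that the global condition may be spread over the terms of a filtration.
A simplified proof of both results, with references to earlier proofs, was
given by Gutev~\cite{Gu}.

Extension theory measures dimension by an arbitrary $CW$-complex $L$ in
place of a sphere. One writes $\ed X\le[L]$ when maps from closed subsets
of $X$ to $L$ always extend over $X$. The inequality $[L]\le[S^n]$ says
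that $\ed X\le[L]$ implies $\dim X\le n$; as in~\cite{BCK}, we apply it to
paracompact spaces. In this setting Karasev~\cite{Ka99} proved a version of
Michael's theorem for Polish domains and compact metrizable ranges. The
general result, for filtrations over paracompact spaces, is due to Brodsky,
Chigogidze and Karasev~\cite[Theorem~6.4]{BCK}.

Our purpose is to give a short, self-contained proof of that result. The
only earlier proof known to us is the original one, which passes through
more than twenty auxiliary statements. It relies on $UV^{[L]}$-resolutions
of compacta, compact absolute extensors of prescribed extension dimension,
compact-valued selections in hyperspaces, and an approximation theorem for
upper semicontinuous mappings. None of these is used below.

All our spaces are Hausdorff. \emph{Maps} and \emph{selections} are
singlevalued and continuous. A multivalued mapping $F\colon X\to Y$ has
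nonempty values, and its graph is denoted by $\Gamma_F$. The following
notions are those of~\cite{BCK}; the one of completeness comes
from~\cite{Mi89}.

\begin{defin}
Call a space $Z$ \emph{admissible} if it is paracompact and $\ed Z\le[L]$.
A pair $V\subset U$ is \emph{$[L]$-connected} if, whenever $B$ is closed in
an admissible space $Z$, each map $B\to V$ extends to a map $Z\to U$.
\end{defin}

\begin{defin}
A multivalued mapping $F\colon X\to Y$ is \emph{lower $[L]$-continuous} if,
given $(x,y)\in\Gamma_F$ and a neighbourhood $Oy$ of $y$, one can find
neighbourhoods $O'y\subset Oy$ of $y$ and $Ox$ of $x$ such that
$$F(x')\cap O'y\subset F(x')\cap Oy$$
is an $[L]$-connected pair for each $x'\in Ox$. It is \emph{complete} if
$\Gamma_F$ lies in a $G_\delta$-subset of $X\times Y$ in which each set
$\{x\}\times F(x)$ is closed.
\end{defin}

\begin{defin}
An \emph{$n$-filtration} is a chain $F_0\subset\dots\subset F_n$ of
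multivalued mappings $X\to Y$. It is \emph{lower $[L]$-continuous} if all
its terms are. It is \emph{fiberwise $[L]$-connected} if all the pairs
$F_k(x)\subset F_{k+1}(x)$, where $x\in X$ and $k<n$, are $[L]$-connected.
\end{defin}

Here is the theorem. In~\cite{BCK} all the mappings $F_k$ are assumed
complete, so our statement is slightly stronger.

\begin{Main}
Suppose that $L$ is a finite $CW$-complex with $[L]\le[S^n]$, that $X$ is
paracompact with $\ed X\le[L]$, and that $Y$ is a complete metric space.
Let $F_0\subset\dots\subset F_n$ be a lower $[L]$-continuous, fiberwise
$[L]$-connected $n$-filtration of mappings $X\to Y$, with $F_n$ complete.
Then every selection $f$ of $F_0$ over a closed set $A\subset X$ extends to
a selection of $F_n$, and hence of any $F\supset F_n$, over $X$.
\end{Main}

Section~\ref{S:open} treats filtrations whose terms have open graphs.
Theorems of this kind go back to Uspenskij~\cite{U}. For spheres
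see~\cite[Theorem~3.1]{Gu}; for finite complexes and $C$-spaces see Brodsky
and Chigogidze~\cite[Section~2]{BC}, who credit Ageev with the outline of
one step. Theorem~\ref{T:open} is a finite-dimensional variant of their
result, and we follow their plan. In place of their compact absolute
extensors we use the Stone--\v Cech compactification of a disjoint sum,
a device that appears in Karasev's study of quasi-finite
complexes~\cite{Ka03}.

In Sections~\ref{S:local} and~\ref{S:approx} we construct approximate
selections. The open-graph theorem is applied twice: first to push a nearby
map into a single fiber, and then over the whole of $X$. This is Gutev's
scheme for spheres~\cite{Gu}, where it runs on a uniform modulus
$\delta(\ep)$ of local connectedness. No such modulus is given here,
because the hypotheses are only local in $X\times Y$. In~\cite{BCK}
uniformity is recovered along compact-valued submappings, whose
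construction takes much of the work. The main point of our proof is that
uniformity is unnecessary. We let the radius of a ball depend lower
semicontinuously on its centre and on the point of $X$
(Lemma~\ref{L:radii}). This is enough to keep all the relevant sets open.

In Section~\ref{S:selection} the selection is obtained as a uniform limit,
as in~\cite{Mi56}, by shrinking the filtration around successive
approximations, as in~\cite{SB} and~\cite{BCK}. Section~\ref{S:appl} gives
the local form of the theorem.

We now fix notation. Throughout, $L$ is a finite complex with
$[L]\le[S^n]$. We take $L\ne\emptyset$, since otherwise only the empty
space is admissible. Points are then admissible, and so are closed
subspaces and topological sums of admissible spaces. If a pair $V\subset U$
is $[L]$-connected, then $U\neq\emptyset$ (extend the empty map over a
point), and the pair stays $[L]$-connected when $V$ is decreased or $U$ is
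increased. The letter $E$ denotes a Banach space, and $O(y,r)$ and
$\ol O(y,r)$ are its open and closed balls. For a subset $\U$ of a product
we put $\U(x)=\{y\mid (x,y)\in\U\}$.

Besides elementary general topology, we use the following classical facts.
\begin{itemize}
\item[(F1)] If $X$ is paracompact and $\dim X\le n$, then every open cover
of $X$ is refined by an open cover $\sigma_0\cup\dots\cup\sigma_n$ in which
each family $\sigma_k$ is disjoint (Ostrand~\cite{O}; see also
\cite[Section~3.2]{En78}).
\item[(F2)] A map from a closed subset $B$ of a normal space $Z$ to a
compact space extends over the closure of $B$ in
$\beta Z$~\cite[Section~3.6]{En89}.
\item[(F3)] A finite $CW$-complex is a compact metrizable
$ANR$~\cite{Bor}. Hence a map into it from a closed subset of a compact
space extends over a neighbourhood of that subset.
\item[(F4)] A map from a closed subset of a paracompact space to a Banach
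space extends over the whole space (Arens~\cite{Ar}).
\item[(F5)] A complete metric space is isometric to a closed subset of a
Banach space (the Kuratowski embedding).
\end{itemize}

\section{Mappings with open graphs}\label{S:open}

We first show that, for maps into a fixed compact set, all the extensions
can be found inside another compact set. The next lemma is well known
(see, for example,~\cite{Dy}). It is the only place where the finiteness of
$L$ is used.

\begin{lem}\label{L:beta}
If $Z$ is admissible, then so is $\beta Z$.
\end{lem}

\begin{proof}
Let $C\subset\beta Z$ be closed and let $h\colon C\to L$ be a map. By (F3)
we may extend $h$ over a closed neighbourhood $N$ of $C$. The restriction
$h|_{N\cap Z}$ extends over $Z$, and then over $\beta Z$, because $L$ is
compact. The resulting map agrees with $h$ on the closure of $N\cap Z$.
This closure contains the interior of $N$, and therefore contains $C$.
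\end{proof}

\begin{lem}\label{L:support}
Let $X$ be admissible, let $V\subset U$ be an $[L]$-connected pair, and let
$K\subset V$ be compact. There is a compact set $K'\subset U$ such that
every map from a closed subset of $X$ to $K$ extends to a map $X\to K'$.
\end{lem}

\begin{proof}
Let $\{h_t\colon B_t\to K\}_{t\in T}$ be the set of all such maps, and give
$T$ the discrete topology. The space $Z=X\times T$ is admissible, and the
maps $h_t$ together form a map $h$ from the closed subset
$B=\bigcup_t B_t\times\{t\}$ of $Z$ to $K$. By (F2), $h$ extends to a map
of the closure of $B$ in $\beta Z$ into $K$. By Lemma~\ref{L:beta}, it
extends further to a map $\wt h\colon\beta Z\to U$. Take
$K'=\wt h(\beta Z)$. Then $x\mapsto\wt h(x,t)$ extends $h_t$.
\end{proof}

\begin{thm}\label{T:open}
Let $X$ be admissible and let $Y$ be any space. If
$G_0\subset\dots\subset G_n$ is a fiberwise $[L]$-connected $n$-filtration
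of mappings $X\to Y$ with open graphs, then $G_n$ has a selection.
\end{thm}

\begin{proof}
For $k=0,\dots,n$ we construct a locally finite open cover
$\omega_k=\{U^k_a\}_{a\in X}$ of $X$, some of whose members may be empty,
and compact sets $K^k_a\subset Y$ such that:
\begin{itemize}
\item[(1)] $K^k_a\subset G_k(x)$ for all $x\in\ol{U^k_a}$;
\item[(2)] every map from a closed subset of $X$ to the set
$$P^k_a=\bigcup\{K^j_b\mid j<k,\ U^j_b\cap U^k_a\ne\emptyset\}$$
extends to a map $X\to K^k_a$.
\end{itemize}

Suppose this is done for all $j<k$. For $a\in X$ put
$$Q_a=\bigcup\{K^j_b\mid j<k,\ a\in\ol{U^j_b}\}.$$
The union is finite, so $Q_a$ is compact. If $k>0$, then
$Q_a\subset G_{k-1}(a)$ by (1), and Lemma~\ref{L:support} gives a compact
set $K^k_a\subset G_k(a)$ such that all maps from closed subsets of $X$ to
$Q_a$ extend to maps $X\to K^k_a$. If $k=0$, then $Q_a=\emptyset$, and any
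one-point set $K^0_a\subset G_0(a)$ has this property.

Since $\Gamma_{G_k}$ is open and $K^k_a$ is compact, $a$ has an open
neighbourhood $O_a$ with $\ol{O_a}\times K^k_a\subset\Gamma_{G_k}$. By
local finiteness we may also require that $O_a$ miss every set
$\ol{U^j_b}$, $j<k$, which does not contain $a$. Choose a locally finite
open cover with $U^k_a\subset O_a$ for all $a$. Then (1) holds, and (2)
holds because $P^k_a\subset Q_a$.

Now apply (F1) to a common refinement of $\omega_0,\dots,\omega_n$. We get
disjoint families $\sigma_0,\dots,\sigma_n$ of open sets which together
cover $X$, with each member of $\sigma_k$ lying in a member of $\omega_k$.
By normality, $X$ is covered by closed sets $X_k\subset\bigcup\sigma_k$.
Put $B_{-1}=\emptyset$ and $B_k=X_0\cup\dots\cup X_k$. We define a map $g$
successively on the sets $B_k$ so that:
\begin{itemize}
\item[(3)] for each $x\in B_k$ there are $j\le k$ and $b\in X$ with
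$x\in U^j_b$ and $g(x)\in K^j_b$.
\end{itemize}

Suppose $g$ is defined on $B_{k-1}$. Given $W\in\sigma_k$, choose $a$ with
$W\subset U^k_a$. The set $D=X_k\cap W$ is open and closed in $X_k$, hence
closed in $X$. By (3) we have $g(D\cap B_{k-1})\subset P^k_a$, so by (2)
the map $g|_{D\cap B_{k-1}}$ extends to a map $D\to K^k_a$. As $X_k$ is the
topological sum of the sets $D$, these extensions define $g$ continuously
on $B_k$, and (3) is preserved.

Finally, $B_n=X$, and $g$ is a selection of $G_n$ by (1) and (3).
\end{proof}

\section{Local properties of lower $[L]$-continuous mappings}\label{S:local}

In this section $X$ is any space and $F\colon X\to E$ is a lower
$[L]$-continuous multivalued mapping.

\begin{lem}\label{L:basic}
$(a)$ The function $(x,y)\mapsto\dist(y,F(x))$ is upper semicontinuous on
$X\times E$.

$(b)$ If $\W\subset X\times E$ is open and all the sets $F(x)\cap\W(x)$ are
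nonempty, then the mapping $x\mapsto F(x)\cap\W(x)$ is lower
$[L]$-continuous.
\end{lem}

\begin{proof}
$(a)$ Let $\dist(y,F(x))<c$. Choose $z\in F(x)$ and $\eta>0$ with
$\|y-z\|+2\eta<c$. For $x'$ near $x$ the set $F(x')\cap O(z,\eta)$ is the
larger term of an $[L]$-connected pair, so it is nonempty. For these $x'$
and all $y'\in O(y,\eta)$ we have $\dist(y',F(x'))<c$.

$(b)$ Each point of the new graph has a rectangular neighbourhood in which
the new graph coincides with $\Gamma_F$. This suffices, since the
definition need only be checked for small neighbourhoods $Oy$.
\end{proof}

The next lemma attaches a small $[L]$-connected filtration to every point
near the graph. The choice of radii at a single point is the one made
in~\cite[Lemma~3.3]{BCK}. We combine these choices by taking a supremum.

\begin{lem}\label{L:radii}
Let $\U$ be an open neighbourhood of $\Gamma_F$ in $X\times E$ and let
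$\ep>0$. There are an open set $\V$ with $\Gamma_F\subset\V\subset\U$ and
lower semicontinuous functions $r_0,\dots,r_n\colon X\times E\to[0,\ep]$
such that for every $(x,y)\in\V$:
\begin{itemize}
\item[$(a)$] $\ol O(y,r_n(x,y))\subset\U(x)$;
\item[$(b)$] the sets $\Phi_k(x,y)=F(x)\cap O(y,r_k(x,y))$ are nonempty,
and $\Phi_k(x,y)\subset\Phi_{k+1}(x,y)$ is an $[L]$-connected pair for each
$k<n$.
\end{itemize}
\end{lem}

\begin{proof}
All the functions are built in the same way. To each $p\in\Gamma_F$ we
assign an open neighbourhood $N_p\subset X\times E$ of $p$ and a number
$t_p\in(0,\ep]$, and we put
$$r(q)=\tfrac12\sup\{t_p\mid q\in N_p\},\qquad\sup\emptyset=0.$$
This function is lower semicontinuous and is positive on $\Gamma_F$.
Moreover,
\begin{equation}\label{E:sup}
\text{if $r(q)>0$, then $q\in N_p$ and $r(q)<t_p$ for some $p$.}
\end{equation}

We start with $r_n$. For $p=(a,b)\in\Gamma_F$ choose an open neighbourhood
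$O_a$ of $a$ and $t_p\in(0,\ep]$ with $O_a\times O(b,2t_p)\subset\U$. Put
$N_p=O_a\times O(b,t_p)$. By~\eqref{E:sup}, the inclusion $(a)$ holds
wherever $r_n>0$.

Suppose $r_{k+1}$ is defined. For $p=(a,b)\in\Gamma_F$ put
$s=r_{k+1}(p)/3>0$. By lower $[L]$-continuity there are $t_p\in(0,s/2]$ and
an open neighbourhood $O_a$ of $a$ such that the pair
$$F(x)\cap O(b,2t_p)\subset F(x)\cap O(b,s)$$
is $[L]$-connected for all $x\in O_a$. The set
$$N_p=\{(x,y)\in O_a\times O(b,t_p)\mid r_{k+1}(x,y)>2s\}$$
is an open neighbourhood of $p$, and for $(x,y)\in N_p$ we have
$$O(y,t_p)\subset O(b,2t_p)\subset O(b,s)\subset O(y,r_{k+1}(x,y)).$$
Let $r_k$ be the function given by these $N_p$ and $t_p$. By~\eqref{E:sup},
wherever $r_k>0$ we have $r_k<r_{k+1}$, and the pair
$\Phi_k(x,y)\subset\Phi_{k+1}(x,y)$ is $[L]$-connected.

Finally, put
$$\V=\{(x,y)\mid\dist(y,F(x))<r_0(x,y)\}.$$
This set contains $\Gamma_F$ and is open by Lemma~\ref{L:basic}$(a)$. On
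$\V$ we have $0<r_0<\dots<r_n$ and $\Phi_0(x,y)\ne\emptyset$. So $(a)$ and
$(b)$ hold on $\V$, and $(a)$ gives $\V\subset\U$.
\end{proof}

\section{Singlevalued approximations}\label{S:approx}

We now thicken a lower $[L]$-continuous filtration to one with open graphs.

\begin{lem}\label{L:thick}
Let $F\colon X\to E$ be lower $[L]$-continuous, and let $\U$ be an open
neighbourhood of $\Gamma_F$ such that all the pairs $F(x)\subset\U(x)$ are
$[L]$-connected. Then $\Gamma_F$ has an open neighbourhood $\V\subset\U$
such that all the pairs $\V(x)\subset\U(x)$ are $[L]$-connected.
\end{lem}

\begin{proof}
Take $\V$, $r_k$ and $\Phi_k$ from Lemma~\ref{L:radii} with $\ep=1$. Fix
$x\in X$, a closed subset $B$ of an admissible space $Z$, and a map
$g\colon B\to\V(x)$.

The mappings $z\mapsto\Phi_k(x,g(z))$ from $B$ to the space $F(x)$ form a
fiberwise $[L]$-connected $n$-filtration. Their graphs
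$$\{(z,y)\in B\times F(x)\mid\|y-g(z)\|<r_k(x,g(z))\}$$
are open in $B\times F(x)$, because the $r_k$ are lower semicontinuous. So
Theorem~\ref{T:open} gives a map $h\colon B\to F(x)$ with
$\|h(z)-g(z)\|<r_n(x,g(z))$ for all $z\in B$. By Lemma~\ref{L:radii}$(a)$,
each segment $[g(z),h(z)]$ lies in $\U(x)$.

By hypothesis $h$ extends to a map $\wt h\colon Z\to\U(x)$, and by (F4) $g$
extends to a map $\wt g\colon Z\to E$. Since $\U(x)$ is open and $[0,1]$ is
compact, the set
$$N=\{z\in Z\mid[\wt g(z),\wt h(z)]\subset\U(x)\}$$
is open, and it contains $B$. Take a map $\lambda\colon Z\to[0,1]$ equal to
$1$ on $B$ and to $0$ outside $N$. Then $\lambda\wt g+(1-\lambda)\wt h$
extends $g$ and takes $Z$ into $\U(x)$.
\end{proof}

Call a multivalued mapping $X\to E$ \emph{filtered} if it is the last term
of a lower $[L]$-continuous, fiberwise $[L]$-connected $n$-filtration.

\begin{thm}\label{T:approx}
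If $X$ is admissible and $H\colon X\to E$ is filtered, then every open
neighbourhood $\U$ of $\Gamma_H$ contains the graph of a map $X\to E$.
\end{thm}

\begin{proof}
Let $F_0\subset\dots\subset F_n=H$ be the filtration, and put $\U_n=\U$.
Suppose that an open set $\U_{k+1}\supset\Gamma_{F_{k+1}}$ is defined. The
pairs $F_k(x)\subset\U_{k+1}(x)$ are $[L]$-connected, because
$F_{k+1}(x)\subset\U_{k+1}(x)$. So Lemma~\ref{L:thick} gives an open set
$\U_k\supset\Gamma_{F_k}$ for which all the pairs
$\U_k(x)\subset\U_{k+1}(x)$ are $[L]$-connected. It remains to apply
Theorem~\ref{T:open} to the mappings $x\mapsto\U_k(x)$, $k=0,\dots,n$.
\end{proof}

\section{Selection theorem}\label{S:selection}

\begin{thm}\label{T:main}
Suppose that $L$ is a finite $CW$-complex with $[L]\le[S^n]$, that $X$ is
paracompact with $\ed X\le[L]$, and that $Y$ is a complete metric space.
Let $F_0\subset\dots\subset F_n$ be a lower $[L]$-continuous, fiberwise
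$[L]$-connected $n$-filtration of mappings $X\to Y$, with $F_n$ complete.
Then every selection $f$ of $F_0$ over a closed set $A\subset X$ extends to
a selection of $F_n$, and hence of any $F\supset F_n$, over $X$.
\end{thm}

\begin{proof}
By (F5) we regard $Y$ as a closed subset of a Banach space $E$. The $F_k$
remain lower $[L]$-continuous as mappings into $E$. Let
$S\subset X\times Y$ be a $G_\delta$-set containing $\Gamma_{F_n}$ such
that each $F_n(x)$ is closed in $S(x)$. Choose open sets
$\U_i\subset X\times E$ with $S=(X\times Y)\cap\bigcap_{i\ge1}\U_i$.

As in~\cite{BCK}, for each $x\in A$ replace every value $F_k(x)$ by
$\{f(x)\}$. The new filtration is clearly fiberwise $[L]$-connected. It is
also lower $[L]$-continuous. Indeed, nothing changes over the open set
$X\setminus A$. At a point $(x,f(x))$ with $x\in A$, take the
neighbourhoods $O'y$ and $Ox$ provided for $F_k$, and shrink $Ox$ so that
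$f(Ox\cap A)\subset O'y$. For $x'\in Ox\cap A$ both terms of the pair in
question then equal $\{f(x')\}$. Let $H_0$ be the last term of the new
filtration. Thus $H_0\subset F_n$ is filtered and equals $f$ on $A$.

We construct filtered mappings $H_0\supset H_1\supset\cdots$ and maps
$g_i\colon X\to E$ such that
\begin{equation}\label{E:step}
\ol{H_i(x)}\subset\U_i(x)\cap\ol O(g_i(x),1/i)
\qquad(x\in X,\ i\ge1).
\end{equation}
Given $H_{i-1}$, apply Lemma~\ref{L:radii} to it with $\U=\U_i$ and
$\ep=1/i$, obtaining $\V$ and $r_0,\dots,r_n$. By Theorem~\ref{T:approx}
there is a map $g_i$ whose graph lies in $\V$. The mappings
$$x\mapsto H_{i-1}(x)\cap O\bigl(g_i(x),r_k(x,g_i(x))\bigr),
\qquad k=0,\dots,n,$$
form a fiberwise $[L]$-connected $n$-filtration by
Lemma~\ref{L:radii}$(b)$. They are lower $[L]$-continuous by
Lemma~\ref{L:basic}$(b)$, since the sets
$$\{(x,y)\mid\|y-g_i(x)\|<r_k(x,g_i(x))\}$$
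are open. Let $H_i$ be the last of them. Then~\eqref{E:step} follows from
Lemma~\ref{L:radii}$(a)$ and the bound $r_n\le1/i$.

For each $x$ the nonempty closed sets $\ol{H_i(x)}$ decrease, and their
diameters tend to zero. So they have exactly one common point $\wt f(x)$.
By~\eqref{E:step} we have $\|\wt f(x)-g_i(x)\|\le1/i$ for all $x$, so
$\wt f$ is continuous. Also $\wt f(x)$ belongs to $\ol{F_n(x)}\subset Y$
and to every $\U_i(x)$. Hence
$$\wt f(x)\in\ol{F_n(x)}\cap S(x)=F_n(x).$$
Finally, $\wt f=f$ on $A$, because $H_0(x)=\{f(x)\}$ for $x\in A$.
\end{proof}

\section{Applications of the selection theorem}\label{S:appl}

Lemma~\ref{L:radii} also gives a direct passage to the local form of the
theorem, which is~\cite[Theorem~6.5]{BCK}.

\begin{cor}\label{C:local}
Let $L$, $X$ and $Y$ be as in Theorem~\ref{T:main}, and let
$F\colon X\to Y$ be complete and lower $[L]$-continuous. Then every
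selection $f$ of $F$ over a closed set $A\subset X$ extends to a selection
of $F$ over a neighbourhood of $A$.
\end{cor}

\begin{proof}
Embed $Y$ in $E$ by (F5), and extend $f$ to a map $g\colon X\to E$ by (F4).
Apply Lemma~\ref{L:radii} to $F$ with $\U=X\times E$ and $\ep=1$. By
normality, $A$ has a closed neighbourhood $N$ over which the graph of $g$
lies in $\V$. As in the preceding proof, the mappings
$F_k(x)=\Phi_k(x,g(x))$, $x\in N$, form a lower $[L]$-continuous, fiberwise
$[L]$-connected $n$-filtration, and $f$ is a selection of $F_0|_A$. The
graph of $F_n$ is the intersection of the graph of $F|_N$ with an open set,
so $F_n$ is complete. Now apply Theorem~\ref{T:main} over $N$.
\end{proof}

\begin{rem}
The Hurewicz-type theorem~\cite[Theorem~7.6]{BCK} is deduced there by
applying the selection theorem to a mapping with open graph. For that
application Theorem~\ref{T:open} alone is enough; compare~\cite{BC}.
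\end{rem}

\end{document}
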